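\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NZ}{\mathbb{N}_0}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dx}{\partial_x}
\newcommand{\du}{\partial_u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
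\DeclareMathOperator{\Span}{span}

\title{Universal unfoldings of every order for Hopf-zero singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gazor and Sadri obtained an asymptotic unfolding of order $s+1$ for Hopf-zero singularities that contain the term $\rho^2\dx$ and whose leading solenoidal term, of degree $r+1$, precedes the first dissipative term, of degree $s+1$. We give explicit unfoldings with the least number of parameters at every order, for all $r$ and $s$. Our computation of the removable terms does not need the term $\rho^2\dx$. It applies to every Hopf-zero singularity with a nonzero quadratic part, outside a class of infinite codimension, and to many with a zero quadratic part. For an arbitrary Hopf-zero singularity, we prove that a formal unfolding with a unique parameter map exists if and only if the amplitude field has no nontrivial symmetry. We treat both orbital equivalence in three dimensions and the coarser equivalence of amplitude systems.

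\medskip
\noindent{\it Keywords:} Hopf-zero singularity; universal unfolding; asymptotic unfolding; parametric normal form; bifurcation control.

\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 34C20; 37G05; 37G10.
\end{abstract}

\section{Introduction}

A controller for a singular system has to work for all systems close to the model. It is therefore useful to have one family of vector fields that contains every small perturbation of the model, up to changes of variables and of time, and that has no superfluous parameter. We construct such families for the Hopf-zero singularity
\begin{equation}\label{HZ}
\dot x=f_1(x,y,z),\qquad \dot y=z+f_2(x,y,z),\qquad \dot z=-y+f_3(x,y,z),
\end{equation}
where the $f_i$ are real power series of order at least two. Outside Section \ref{secBC}, all series are formal. Poincar\'e--Dulac normalization, followed by division by the angular velocity, brings \eqref{HZ} to the form
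\begin{equation}\label{PD}
\dot x=P(x,u),\qquad \dot\rho=\tfrac12\rho\, Q(x,u),\qquad \dot\theta=1,\qquad u=\rho^2=y^2+z^2 .
\end{equation}
We denote this vector field by $w$ and call $X=P\dx+Q\,u\du$ its {\it amplitude field}. We write $P=a_{01}u+a_{20}x^2+\cdots$ and $Q=2b_{10}x+\cdots$, and call $(a_{01},a_{20},b_{10})$ the {\it quadratic part}.

A {\it perturbation} of a vector field $v_0$ is a family $v(\mu)$, with finitely many parameters, such that $v(0)=v_0$. Two perturbations are {\it equivalent} if $\tilde v=T\,\phi^*v$, where the change of variables $\phi$ and the time factor $T$ depend on $\mu$ and reduce to the identity and to $1$ at $\mu=0$. The origin may move with $\mu$. We use two instances of this notion.
\begin{itemize}
\item {\it Orbital equivalence}, indicated by the index $o$. Here $v_0=w$, and all perturbations and transformations of $\R^3$ are allowed.
\item {\it Amplitude equivalence}, indicated by the index $a$. Here $v_0=X$, and the perturbations and transformations are those of the $(x,u)$-plane that preserve the axis $u=0$.
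\end{itemize}

\begin{defn}
An {\it unfolding} $V(\nu)$ of $v_0$ is a perturbation in which countably many parameters are allowed, provided that each finite jet in the state variables and $\nu$ has finitely many terms. It is
\begin{itemize}
\item {\it versal} if every perturbation of $v_0$ is equivalent to $V(\nu(\mu))$ for some formal map with $\nu(0)=0$;
\item {\it universal} if it is versal and this map is always unique;
\item {\it $n$-versal} if every perturbation is equivalent to some $V(\nu(\mu))$ modulo terms of degree greater than $n$ in $(x,y,z)$.
\end{itemize}
An $n$-versal unfolding is {\it minimal} if it has the least possible number of parameters.
\end{defn}

Unfoldings modulo a fixed degree are the asymptotic unfoldings of Murdock \cite{Mur}. Simplest normal forms of \eqref{HZ} with $a_{20}b_{10}\ne0$ are computed in \cite{AFG,CWY,YY}, and a parametric normal form for the nondegenerate case is given in \cite{AFGG}. Infinite level parametric normal forms are known for volume-preserving systems \cite{GM1} and for a family of nonconservative systems \cite{GMS}, with perturbations inside the same family. When $a_{01}\neq0$, the amplitude field can be reduced to $u\dx+\sum_{k\ge1}(a_kF^k_k+b_kE^k_k)$, where
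\[
F^k_k=x^{k+1}\dx-(k+1)x^ku\du,\qquad E^k_k=x^{k+1}\dx+x^ku\du .
\]
Let $a_r$ and $b_s$ be the first nonzero coefficients of each kind. Gazor and Mokhtari \cite{GM2} studied the cases $r<s$, $r>s$ and $r=s$ without parameters.

The closest work is that of Gazor and Sadri \cite{GS}, who allow arbitrary perturbations and assume $a_{01}\ne0$ and $r<s<\infty$. After updating $s$, they reduce the amplitude field to
\begin{equation}\label{GSform}
u\dx+a_rF^r_r+\sum_{k\ge s}\beta_kE^k_k,\qquad \beta_s\neq0,\qquad \beta_k=0\ \hbox{ for }k\equiv-1 \pmod{2r+2}.
\end{equation}
Their main result \cite[Theorem 4.1]{GS} gives an $(s+1)$-th level parametric normal form. It also gives an asymptotic unfolding of order $s+1$, with $N=r+s-\lfloor s/(2r+2)\rfloor$ amplitude parameters and $r$ phase parameters. Their reduction alternates time rescalings with the rotating frame $\theta\mapsto\theta-t$; see \cite[Lemma 3.4]{GS}. These operations allow one to multiply $X$ by any unit while keeping $\dot\theta=1$. Their theorem is thus a statement about amplitude equivalence.

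Our main result, Theorem \ref{Main}, holds for both equivalences and goes further in three ways.
\begin{enumerate}
\item For $a_{01}\ne0$ and all $r,s\le\infty$, we list the terms of a versal unfolding whose truncations are minimal $n$-versal unfoldings for every $n$.
\item We drop the condition $a_{01}\ne0$. We only ask that a quasi-homogeneous leading part $X_0$ of $X$ have no factor in common with its divergence. This covers every nonzero quadratic part, outside a class of infinite codimension. The terms removable from perturbations of $X$ are then those removable for $X_0$, at most one further sequence whose grades form an arithmetic progression, and finitely many others.
\item With no hypothesis on \eqref{HZ}, a universal unfolding exists if and only if $X$ has no nontrivial symmetry. When one exists, our unfolding is universal.
\end{enumerate}
For example, let $X$ be given by \eqref{GSform}, put $d=2r+2$, and assume $d\nmid s-r$. Then
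\begin{equation}\label{IntroUnf}
X+\sum_{k=-1}^{r-2}\nu'_kF^k_k+\sum_{k\in\mathcal K}\nu_kE^k_k,\qquad
\mathcal K=\{k\ge0: d\nmid k+1\}\setminus\{s,s+d,s+2d,\dots\},
\end{equation}
is universal for amplitude equivalence. When $d\mid s-r$, the term $E^{2s-r}_{2s-r}$, which is omitted in \cite{GS}, must be restored, and a universal unfolding may fail to exist. For orbital equivalence, a universal unfolding exists throughout the range of \cite{GS}, but it needs infinitely many further terms.

We do not compute the removable terms when the condition in item 2 fails. When $a_{01}=0$, we do not give a closed formula for the finitely many other terms in that item. There are at most two of them if the quadratic part is nonzero.

Several ideas come from earlier work. Lemma \ref{Filt} is a form of the multiple Lie bracket, or spectral sequence, method \cite{KOW,San}. Loray \cite{Lor} and Paul \cite{Paul} studied perturbations of quasi-homogeneous Hamiltonian fields through the cokernel of $X_0$, as a module over the first integrals, and through multiples of the Euler field. The exceptional term above corresponds to the residue in their normal forms. The case distinction in Subsection \ref{subA01} parallels the Bogdanov--Takens classification of Str\'o\.zyna and \.Zo\l\c{a}dek \cite{SZ}. The link between universality and the lifting of symmetries goes back to Schlessinger \cite{Sch}. See also \cite{KR} for dimension one and \cite{MS} for equisingular deformations of plane foliations. Our proofs do not depend on these papers.

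Section \ref{secPre} reduces the problem to the plane and introduces the gradings. The removable terms are computed in Section \ref{secRem}, and the main theorem is proved in Section \ref{secUnf}. Section \ref{secBC} deals with smooth and analytic control families, and Section \ref{secEx} gives two examples.

\section{Time rescaling, amplitude fields and gradings}\label{secPre}

Let $\OO=\R[[x,u]]$ and $\LL=\OO\dx\oplus\OO\,u\du$. The {\it components} of $Y=p\dx+q\,u\du$ are $p$ and $q$. Put $X\wedge Y=Pq-Qp$ and $\dv Y=p_x+uq_u$. These are the area and the divergence for the form $dx\wedge du/u$, so that
\begin{equation}\label{wedge}
X\wedge[X,Y]=X(X\wedge Y)-(X\wedge Y)\dv X .
\end{equation}
The {\it removable spaces} and the spaces of {\it nontrivial symmetries} are
\begin{align*}
\TT_o(X)&=[X,\LL], & \Sigma_o(X)&=\{Y\in\LL:[X,Y]=0\}/\R X,\\
\TT_a(X)&=[X,\LL]+\OO X, & \Sigma_a(X)&=\{Y\in\LL:[X,Y]\in\OO X\}/\OO X .
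\end{align*}
A star stands for either index. By a {\it symmetry} we mean a solution of $[X,Y]=\kappa X$ with $\kappa\in\OO$.

Positive integer weights $(\alpha,\beta)$ define the Euler field $E=\alpha x\dx+\beta u\du$. A function $g$ has {\it grade} $k$ if $E(g)=kg$, and a field $Y$ has grade $k$ if $[E,Y]=kY$. The corresponding spaces are $\OO_k$ and $\LL_k$. The lowest homogeneous term of a series is its {\it initial form}, denoted by $\ini$, and its grade is the order, denoted by $\ord$. Dots stand for terms of higher grade. For a subspace $U$, the span of the initial forms of its elements is $\ini U$. Spans and bases are understood formally, so infinite sums of terms with increasing grades are allowed.

We write $X=X_0+\cdots$, where the {\it leading part} $X_0=P_0\dx+Q_0u\du$ has grade $e$. We always assume $e>0$. This holds for the {\it standard weights} $(1,2)$, for which the grade of a field is its degree in $(x,y,z)$ minus one.

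Let $\VV$ be the space of formal vector fields on $\R^3$, graded by giving $y$ and $z$ the weight $\beta/2$. Put $\Theta=z\partial_y-y\partial_z$ and $\widehat Y=p\dx+\frac12q(y\partial_y+z\partial_z)$, so that $w=\Theta+\widehat X$. Every rotation invariant field is uniquely of the form $\widehat Y+\gamma w$ with $Y\in\LL$ and $\gamma\in\OO$. Define $\pi:\VV\to\LL$ by $\pi Z=Y$ when the rotational average of $Z$ is $\widehat Y+\gamma w$. This map sends $\VV_{\ge n}$ onto $\LL_{\ge n}$.

\begin{lem}\label{Red}
A field $Z\in\VV$ has the form $[w,S]-\kappa w$ if and only if $\pi Z\in\TT_o(X)$. The solutions of $[w,S]=\kappa w$ are $S=\gamma w+\widehat Y$, $\kappa=w(\gamma)$, where $\gamma\in\R[[x,y,z]]$ and $[X,Y]=0$.
\end{lem}

\begin{proof}
Split functions and fields into their invariant parts and their parts of mean zero. The action of $w$ respects this splitting. On the parts of mean zero, $\Theta$ acts invertibly in each degree and $\widehat X$ raises the degree, so $w$ acts bijectively. There we can write $\kappa=w(\gamma)$, and then $[w,S]-\kappa w=[w,S-\gamma w]$. On the invariant parts,
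$[w,\widehat Y+\gamma w]-\kappa w=\widehat{[X,Y]}+(w(\gamma)-\kappa)w$. Both claims follow.
\end{proof}

We use the standard fact that a continuous linear map between products of finite dimensional spaces has a closed image. In particular, $\TT_*(X)$ is closed.

\begin{lem}\label{Filt}
Let $\mathfrak a$ be a product of finite dimensional homogeneous spaces with grades bounded below. Let $\delta=\delta_0+\cdots:\mathfrak a\to\LL$ be continuous and linear, where $\delta_0$ raises grades by $e$ and the other terms raise them by more. Suppose that the initial forms of elements $\xi_i\in\mathfrak a$ are a basis of $\ker\delta_0$. Set aside $p<\infty$ of these elements. For the retained ones, assume that the initial forms of the nonzero $\delta\xi_i$ are independent modulo $\im\delta_0$.

Then these forms and $\im\delta_0$ span a subspace of codimension $p-p'$ in $\ini(\im\delta)$. Here $p'$ is the codimension in $\ker\delta$ of the span of the retained $\xi_i$ with $\delta\xi_i=0$. In particular, $p=0$ implies $p'=0$.
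\end{lem}

\begin{proof}
Let $\mathfrak c$ be a graded complement to $\ker\delta_0$. Together with the retained $\xi_i$, it spans a subspace $\mathfrak a'$ of codimension $p$. Take $\eta+\sum c_i\xi_i\in\mathfrak a'$ with $\eta\in\mathfrak c$. By hypothesis, the lowest terms of $\delta\eta$ and of the $c_i\delta\xi_i$ cannot cancel. Hence $\ini(\delta\mathfrak a')$ and $\mathfrak a'\cap\ker\delta$ are the two spans in the statement. The closed subspace $\delta\mathfrak a'$ thus has codimension $p-p'$ in $\delta\mathfrak a$. Passing to initial forms preserves the codimension of a closed subspace.
\end{proof}

We apply this lemma to $\delta Y=[X,Y]$ and to $\delta(Y,\kappa)=[X,Y]-\kappa X$. Among the $\xi_i$ we take $X$ in the first case, and the pairs $(\gamma X,X(\gamma))$ with $\gamma$ a monomial in the second. These lie in $\ker\delta$. It remains to choose {\it lifts} $\xi$ of a basis of $\Sigma_*(X_0)$. We call $\ini(\delta\xi)$ the {\it obstruction} of the lift $\xi$.

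\begin{defn}
The leading part $X_0$ is {\it admissible} if $P_0$, $Q_0$ and $\dv X_0$ have no common factor. It is {\it integrable} if it has a nonconstant polynomial first integral.
\end{defn}

Every leading part with coprime components is admissible, whatever its degree.

\begin{lem}\label{Adm}
Up to a change of variables preserving the form \eqref{PD}, the following hold.
\begin{enumerate}
\item[(i)] If $a_{01}\ne0$, then either $X=u\dx$, or for some weights $(1,m)$ with $m\ge2$ the leading part is the admissible field
\begin{equation}\label{X0}
X_0=(u+ax^m)\dx+bx^{m-1}u\du,\qquad (a,b)\neq(0,0).
\end{equation}
\item[(ii)] If $a_{01}=0$ and $(a_{20},b_{10})\ne(0,0)$, then either $X$ has an admissible leading part with $e=\alpha$, or $x^2\mid P$ and $x\mid Q$.
\end{enumerate}
\end{lem}

The last alternative means that the formal plane $x=0$ consists of degenerate periodic orbits. This is the class of infinite codimension mentioned in the introduction.

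\begin{proof}
(i) Rescale $x$ so that $a_{01}=1$. The formula
\begin{equation}\label{nil}
[u\dx,\,p\dx+q\,u\du]=u\big((p_x-q)\dx+q_x\,u\du\big)
\end{equation}
shows that $[u\dx,\LL]=u\LL$. Normalizing degree by degree in $(x,u)$, we get $X=(u+A(x))\dx+B(x)u\du$. Unless $A=B=0$, take $m=\min(\ord_xA,\,1+\ord_xB)$. The polynomial $u+ax^m$ is irreducible and does not divide both $bx^{m-1}$ and $\dv X_0=max^{m-1}$.

(ii) Write $P=p_0+xp_1+x^2(a_{20}+\cdots)$ and $Q=q_0+x(2b_{10}+\cdots)$, with $p_0,p_1,q_0\in u\R[[u]]$. If these three series do not all vanish, choose
$\alpha/\beta=l:=\min(\frac12\ord_up_0,\ord_up_1,\ord_uq_0)$. Then $e=\alpha$ and
\[
P_0=a_{20}x^2+c_1xu^l+c_0u^{2l},\qquad Q_0=2b_{10}x+c_2u^l .
\]
Suppose that $P_0$, $Q_0$ and $\dv X_0$ have a common irreducible factor. It is not $u$. So if $b_{10}=0$, then $c_2=0$ and the factor divides $\dx P_0$. In all cases it has the form $x-cu^l$. Take it as the new variable $x$. This preserves the weights and the divergence, so now $x^2\mid P_0$ and $x\mid Q_0$. Thus $l$ has increased. Since $2l$ is an integer, the procedure either stops at an admissible leading part or converges to coordinates in which $p_0=p_1=q_0=0$.
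\end{proof}

\section{The removable terms}\label{secRem}

\subsection{Admissible leading parts}

Let $X_0$ be admissible. Write $X_0=RX'$, where $X'$ has coprime components $P',Q'$ and grade $e'\le e$. Since $\dv X_0=R\dv X'+X'(R)$, the polynomials $R$ and $X'(R)$ are coprime. The fields parallel to $X_0$ are the $\gamma X'$ with $\gamma\in\OO$, and
\begin{equation}\label{par}
[X_0,\gamma X']=X'(\gamma)X_0-\gamma X'(R)X' .
\end{equation}
Put $h=X'\wedge E$. Then $h\ne0$. Otherwise $X'$ would be a constant multiple of $E$, and $R$ would be a nonconstant divisor of $X'(R)$.

\begin{lem}\label{Sym}
If $X_0$ is not integrable, then $\dim\Sigma_a(X_0)\le2$ and $\dim\Sigma_o(X_0)\le1$. If it is integrable, let $H$ be a homogeneous polynomial first integral of least positive grade $d$. Then the first integrals in $\OO$ are the elements of $\R[[H]]$, and the fields $H^jE$, $j\ge0$, are a basis of $\Sigma_a(X_0)$.
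\end{lem}

\begin{proof}
A rational first integral of grade zero is annihilated by $X_0$ and $E$, so it is constant. Hence the homogeneous rational first integrals are either the constants or the functions $cG^j$, $j\in\mathbb Z$, for one $G$ of grade $d>0$. The field $X_0$ is integrable exactly when $G$ exists and is a polynomial, and then we can take $H=G$.

Let $Y$ be a homogeneous symmetry. By \eqref{wedge}, $(X'\wedge Y)/h$ is a first integral with the grade of $Y$. If it vanishes, then $Y=\gamma X'$, and \eqref{par} gives $R\mid\gamma$, so $Y\in\OO X_0$. Thus $\Sigma_a(X_0)$ embeds in the span of the homogeneous rational first integrals.

Negative grades do not occur. Indeed, such a symmetry would be a constant multiple of some $u^k\dx$ and would commute with $X_0$. This gives $\dx Q_0=0$ and $\dx P_0=kQ_0$. As $P_0$ and $Q_0$ have positive grades, $u$ would divide $P_0$, $Q_0$ and $\dv X_0$. Since $[X_0,H^jE]=-eH^jX_0$, the integrable case follows.

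Suppose that $G$ exists and is not a polynomial. For all $Y\in\LL$,
\begin{equation}\label{log}
\frac{X'\wedge Y}{h}=\frac1d\,\frac{Y(G)}{G},
\end{equation}
because both sides vanish on $X'$ and equal $1$ on $E$. The right side has at most simple poles and $P',Q'$ are coprime, so $h$ is squarefree. Therefore $hG^j$ is not a polynomial for $j\ge2$. In every nonintegrable case we thus have $\dim\Sigma_a(X_0)\le2$. Finally, $\Sigma_o(X_0)$ then embeds in $\Sigma_a(X_0)$, and its image does not contain $E$.
\end{proof}

We write $g\equiv g'$ when $g-g'\in X_0(\OO)$. In the next two lemmas, $X_0$ is integrable.

\begin{lem}\label{Div}
\begin{enumerate}
\item[(i)] If $H\chi\equiv0$, then $\chi\equiv0$.
\item[(ii)] The centralizer of $X_0$ in $\LL$ is $\R[[H]]X_0$. For $j\geq0$ and homogeneous $\chi$, we have $H^j\chi X_0\in\TT_o(X_0)$ if and only if $\chi\in X_0(\OO)+\R[H]$.
\item[(iii)] If $Z\in\TT_a(X_0)$, then $Z(H)\equiv0$. The converse holds for $Z\in\LL_k$ when $k\ge e$ and $k>2e-\alpha-\beta$.
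\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a complex irreducible factor of $H$, of multiplicity $n_F$. We claim that every nonzero rational function $g$ of grade $k$ satisfies
\begin{equation}\label{pole}
\ord_FX_0(g)=\ord_Fg\qquad\hbox{or}\qquad \ord_Fg=n_Fk/d .
\end{equation}
First, $X_0$ does not vanish identically on the curve $F=0$. Otherwise $X_0/F$ would be a polynomial field with first integral $H$, and hence tangent to this curve. Then $F$ would divide the ordinary divergence $\dv X_0+Q_0$. It would also divide $P_0$ and $Q_0$; for $F=u$, the latter is the tangency just noted. This contradicts admissibility.

Near a generic point of the curve, write $X_0=\lambda E+\lambda'\partial$, where $\partial$ is a constant transversal field. From $X_0(H)=0$ we get $\lambda'=-d\,\lambda H/\partial H$, which vanishes on the curve. So $\lambda$ does not vanish there, and
\[
\frac{X_0(g)}{g}=\lambda\Big(k-d\,\frac{\partial g/g}{\partial H/H}\Big)
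\]
restricts to $\lambda(k-d\ord_Fg/n_F)$ on the curve. This proves \eqref{pole}.

(i) We may assume that $\chi=X_0(g)$, where $g$ has grade $k$ and $Hg$ is a polynomial. If $g$ is a polynomial, we are done. If it has a pole, then \eqref{pole} gives $k<0$, and then $\ord_Fg\ge n_Fk/d$ for every $F$. So $g^dH^{-k}$ is a polynomial of grade zero, that is, a constant. Hence $\chi=X_0(g)=0$.

(ii) By Lemma \ref{Sym}, the symmetries are $\gamma X_0+\Phi E$ with $\Phi\in\R[[H]]$. Their brackets with $X_0$ are $(X_0(\gamma)-e\Phi)X_0$. Since $e>0$, we have $1\not\equiv0$, so $H^j\not\equiv0$ by (i). This gives the centralizer and the case $j=0$ of the second claim. The general case follows from (i).

(iii) If $Z=[X_0,Y]+\gamma X_0$, then $Z(H)=X_0(Y(H))$. For the converse, we use that the ideal of two coprime homogeneous polynomials of grades $k_1,k_2$ contains all grades greater than $k_1+k_2-\alpha-\beta$. This is clear if one of them is a unit. Otherwise the quotient has the Hilbert series $(1-t^{k_1})(1-t^{k_2})/((1-t^\alpha)(1-t^\beta))$, a polynomial of that degree.

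By \eqref{log}, $Y(H)=M\,(X'\wedge Y)$ for all $Y\in\LL$, where $M=d\cdot H/h$. As $P',Q'$ are coprime, $M$ is a polynomial, and it divides $H$. Let $Z(H)=X_0(g)$, with $g$ of grade $k+d-e\ge d$. Either alternative in \eqref{pole} gives $\ord_Fg\ge\ord_FM$. So $g/M$ is a polynomial. Its grade is $k-e+e'+\alpha>2e'-\beta$, so it lies in the ideal $(P',Q')$. Thus $g=Y(H)$ for some $Y\in\LL_{k-e}$.

Now $Z-[X_0,Y]$ annihilates $H$, so it equals $\gamma X'$ with $\gamma$ of grade $k-e'>2e-e'-\alpha-\beta$. Hence $\gamma$ lies in the ideal $(R,X'(R))$, and $\gamma X'\in\TT_a(X_0)$ by \eqref{par}.
\end{proof}

Correct $H$ grade by grade for as long as possible. This gives a series $f=H+\cdots$ for which either $X(f)=0$, and then we put $\ell=\infty$, or
\begin{equation}\label{ell}
X(f)=\psi+\cdots,\qquad \psi\in\OO_{d+e+\ell},\qquad \psi\not\equiv0,\qquad \ell\ge1 .
\end{equation}
Any such $f$ can be used below.

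\begin{lem}\label{Ext}
Let $S=H^jE+\cdots$ and $[X,S]=\kappa X+Z$, where $\ord Z\ge jd+e+i$ for an integer $1\le i\le\ell$. Then the component $Z_*$ of $Z$ of grade $jd+e+i$ satisfies
\[
Z_*(H)\equiv0\quad\hbox{if }i<\ell,\qquad Z_*(H)\equiv(jd-\ell)H^j\psi\quad\hbox{if }i=\ell .
\]
If $jd\ge e-\alpha-\beta$, then $S$ and $\kappa$ can be chosen so that $\ord Z\ge jd+e+\ell$. For $\ell=\infty$ this means $Z=0$.
\end{lem}

\begin{proof}
We have $\kappa=-eH^j+\cdots$, $S(f)=d\,H^{j+1}+\cdots$ and
\begin{equation}\label{XS}
X(S(f))=S(X(f))+\kappa X(f)+Z(f).
\end{equation}
Put $n=(j+1)d+i$. The right side has order at least $n+e$, and so does $X(f^k)$ for $k>j$. We subtract constant multiples of these powers $f^k$ from $S(f)$. As long as the remainder has order less than $n$, its initial form is annihilated by $X_0$. It is then a multiple of a power of $H$, and we can continue. Thus
\[
S(f)=d\,f^{j+1}+\sum_{k>j+1}c_kf^k+g,\qquad \ord g\ge n .
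\]
Compare the terms of grade $n+e$ in \eqref{XS}. For $i<\ell$ we get $Z_*(H)\equiv0$. For $i=\ell$ we get
\[
d(j+1)H^j\psi\equiv(d+e+\ell)H^j\psi-eH^j\psi+Z_*(H),
\]
as claimed. If $jd\ge e-\alpha-\beta$ and $i<\ell$, then $Z_*\in\TT_a(X_0)$ by Lemma \ref{Div}(iii). We can then remove $Z_*$ by adding terms of grade $jd+i$ to $S$ and $\kappa$. Induction on $i$, starting from $S=H^jE$, finishes the proof.
\end{proof}

\begin{thm}\label{Rem}
Let $X_0$ be admissible.
\begin{itemize}
\item[I.] If $X_0$ is not integrable, then $\TT_*(X_0)$ has codimension $\dim\Sigma_*(X_0)-\dim\Sigma_*(X)\le2$ in $\ini\TT_*(X)$.
\item[II.] Let $X_0$ be integrable. If $\ell=\infty$, then $\ini\TT_o(X)=\TT_o(X_0)$ and $\Sigma_o(X)\ne0$; in this case we put $\sigma=\infty$. If $\ell<\infty$, then $\Sigma_o(X)=0$ and
\[
\ini\TT_o(X)=\TT_o(X_0)\oplus\Span\{U_j:j\ge1\},\qquad U_j\in\LL_{\sigma+jd}\setminus\TT_o(X_0).
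\]
Here $2e+\ell\le\sigma\le2e+2\ell$, with $\sigma=2e+\ell$ if $d\nmid e+\ell$. We have $U_j\in\OO X_0$ if $\sigma<2e+2\ell$, and $U_j\notin\TT_a(X_0)$ if $\sigma=2e+2\ell$.
\item[III.] Let $X_0$ be integrable, and put $J=\{j\in\NZ: jd\ge e-\alpha-\beta,\ jd\ne\ell\}$. If $\ell=\infty$, then $\Sigma_a(X)\neq0$, and $\TT_a(X_0)$ has codimension at most $|\NZ\setminus J|$ in $\ini\TT_a(X)$. If $\ell<\infty$, there are fields $U'_j\in\LL_{e+\ell+jd}$ with $U'_j(H)\equiv H^j\psi$ such that
\[
\TT_a(X_0)\oplus\Span\{U'_j:j\in J\}
\]
has codimension $|\NZ\setminus J|-\dim\Sigma_a(X)$ in $\ini\TT_a(X)$. If moreover $d\nmid\ell$, then $\Sigma_a(X)=0$.
\end{itemize}
\end{thm}

For the leading parts of Lemma \ref{Adm} we have $e<\alpha+\beta$, so $J$ omits at most the value $\ell/d$.

\begin{proof}
Part I is Lemma \ref{Filt} with all lifts set aside.

For III, retain the lifts of $H^jE$, $j\in J$, given by Lemma \ref{Ext}, and set aside the others. If $\ell=\infty$, the retained lifts are symmetries. If $\ell<\infty$, their obstructions $(jd-\ell)U_j'$ have distinct grades and lie outside $\TT_a(X_0)$, by Lemma \ref{Div}(i) and (iii). So Lemma \ref{Filt} applies. After subtracting a multiple of $X$ and rescaling, a nontrivial symmetry of $X$ begins with some $H^jE$. For $\ell<\infty$, Lemma \ref{Ext} with $Z=0$ then gives $jd=\ell$.

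For II, by Lemma \ref{Div}(ii) we must lift the fields $H^jX_0/j$, $j\ge1$. We set none aside. The lift $f^jX/j$ commutes with $X$ if $\ell=\infty$, and otherwise has the obstruction $H^{j-1}\psi X_0$. If $\psi\notin X_0(\OO)+\R[H]$, Lemmas \ref{Filt} and \ref{Div}(ii) give the claim with $\sigma=2e+\ell$. This is always the case when $d\nmid e+\ell$.

It remains to treat $\psi\equiv cH^k$, where $c\ne0$ and $kd=d+e+\ell$. By Lemma \ref{Ext} there is $S=H^kE+\cdots$ with $[X,S]=\kappa X+Z$ and $\ord Z\ge kd+e+\ell$. Consider
\[
\chi=X(\gamma)+\Phi\kappa,\qquad \gamma\in\OO,\quad \Phi\in\R[f],
\]
starting from $\gamma=f$ and $\Phi=0$. As long as $\ord\chi<kd+\ell$ and $\ini\chi$ has the form $X_0(g)+c'H^{k+i}$, replace $\gamma$ by $\gamma-g$ and $\Phi$ by $\Phi+c'f^i/e$. Each step raises the order of $\chi$. At the end, $\gamma=H+\cdots$, $\ord X(\gamma)\ge kd$ and $\Phi=c/e+\cdots$. Put
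\[
S_j=\gamma^{j-1}\Phi S,\qquad Y_j=\tfrac1j\gamma^jX+S_j=\tfrac1jH^jX_0+\cdots .
\]
Then $[X,S_j]=\gamma^{j-1}\Phi\kappa X+Z_j$ and $[X,Y_j]=\gamma^{j-1}\chi X+Z_j$, where
\[
Z_j=\gamma^{j-1}\Phi Z+X(\gamma^{j-1}\Phi)S,\qquad \ord Z_j\ge(j-1+k)d+e+\ell=jd+2e+2\ell .
\]
If $\ord\chi<kd+\ell$, the obstruction of $Y_j$ is $H^{j-1}(\ini\chi)X_0$. It lies outside $\TT_o(X_0)$ because the procedure has stopped, and we take $\sigma=\ord\chi+e-d$. Otherwise, apply Lemma \ref{Ext} to $eS_j/c$. The component $U_j$ of $[X,Y_j]$ of grade $jd+2e+2\ell$ satisfies
\[
U_j(H)\equiv\tfrac ce\,(jd+e)H^{j-1+k}\psi\not\equiv0 .
\]
So $U_j\notin\TT_a(X_0)$, and we take $\sigma=2e+2\ell$. Lemma \ref{Filt} completes the proof.
\end{proof}

\subsection{The case $a_{01}\neq0$}\label{subA01}

Let $X_0$ be given by \eqref{X0}. Thus $e=m-1$ and $X_0=u\dx+x^eL$, where $L=ax\dx+bu\du$. We distinguish three types and attach a set $\Gamma$ to each.
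\begin{itemize}
\item {\it Resonant:} $pma+qb=0$ for coprime integers $p,q\ge0$. Put $d=m(p+q)$ and $\Gamma=d\NZ$.
\item {\it Nodal:} $ma=qb$ for an integer $q\ge2$. Put $d=m(q-1)$ and $\Gamma=\{0,d\}$.
\item {\it Generic:} all other $(a,b)$. Put $\Gamma=\{0\}$.
\end{itemize}
In the resonant type, $H=(mu+(ma-b)x^m)^pu^q$ is a first integral. The case $r<s$ is resonant with $b=-ma$, the case $r>s$ is nodal with $a=b$, and the case $r=s$ comprises all other pairs $(a,b)$.

Let $A_k=x^{k+1}\dx$ and $B_k=x^ku\du$. Put $C_k=A_k$ if $b\ne0$, and $C_k=B_k$ if $b=0$. With $\NN=\{k\in\NZ:m\nmid k+1\}$, define
\[
K=\{k\in\NN:k\ge m-2\}\cup(e+\Gamma),\qquad
I=\begin{cases}
(\NN\cup(e+\Gamma))\setminus\Gamma&\hbox{in the resonant type},\\
(\NN\cup\{e\})\setminus\{0\}&\hbox{if }a=b,\\
(\NN\cup\{e\})\setminus\Gamma&\hbox{otherwise},
\end{cases}
\]
and
\[
\BB_a=\{A_k\}_{-1\le k\le m-3}\cup\{B_k\}_{0\le k\le m-3}\cup\{C_k\}_{k\in K},\qquad
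\BB_o=\BB_a\cup\{x^iX_0\}_{i\in I}.
\]
The next lemma concerns $X_0$ alone; compare \cite[Section 4]{GM2}.

\begin{lem}\label{First}
The field $X_0$ is integrable exactly in the resonant type, and then $d$ is the least positive grade of a polynomial first integral. The space $\Sigma_a(X_0)$ has one generator in each grade in $\Gamma$, and no other. The list $\BB_*$ is a basis of a complement to $\TT_*(X_0)$.
\end{lem}

\begin{proof}
For $\epsilon\in\{0,1\}$, let $D_\epsilon=X_0-\epsilon\dv X_0:\OO_n\to\OO_{n+e}$, where $n\ge-e$. Then
\begin{equation}\label{D}
D_\epsilon(x^iu^j)=ix^{i-1}u^{j+1}+\big(a(i-\epsilon m)+bj\big)x^{i+e}u^j .
\end{equation}
Hence $x^{n+e}$ spans the cokernel. If $m\nmid n$, then $\dim\OO_{n+e}=\dim\OO_n+1$, so the cokernel is a line and the kernel is zero. If $n=mj$, then $x^{-e}D_\epsilon$ is a triangular endomorphism of $\OO_n$ with diagonal entries
\begin{equation}\label{diag}
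ma(i-\epsilon)+b(j-i),\qquad 0\le i\le j .
\end{equation}
The kernel and the cokernel are lines if one of these vanishes, and are zero otherwise. Taking $\epsilon=0$ proves the first claim.

In the grades $k\le m-3$ nothing is removable, and the listed $A_k,B_k$ are a basis of $\LL_k$. Let $k\ge m-2$.

Suppose $b\neq0$. The ideal $(P_0,Q_0)=(u,x^e)$ contains all grades $\ge e$. So $Y\mapsto X_0\wedge Y$ identifies $(\LL/\OO X_0)_n$ with $\OO_{n+m}$ for $n\ge-1$. It sends $A_k$ to $-bx^{k+m}$, and by \eqref{wedge} it turns $\ad X_0$ into $D_1$. For $\epsilon=1$ and $j\ge1$, an entry \eqref{diag} vanishes exactly when $m(j-1)\in\Gamma$. This gives $\Sigma_a(X_0)$ and $\BB_a$.

Suppose $b=0$. Then $\Sigma_a(X_0)$ is given by Lemma \ref{Sym}, and $K$ contains all $k\ge m-2$. By \eqref{par}, $\TT_a(X_0)$ contains every $\gamma\dx$ of grade $k$. The second components of the elements of $\TT_a(X_0)$ form the ideal $(u+ax^m)$. So the quotient in grade $k$ is the line spanned by $B_k$.

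Finally, $\TT_a(X_0)/\TT_o(X_0)$ is the cokernel of $D_0$ modulo the multipliers $\kappa$ of a basis of $\Sigma_a(X_0)$. The multiplier of $E$ is $-e$. In the resonant type, that of $H^jE$ is $-eH^j\not\equiv0$. In the nodal type,
\begin{equation}\label{nodal}
[X_0,u^{q-1}L]=(a-b)u^{q-1}X_0 .
\end{equation}
Here $ab>0$, so \eqref{D} shows that $u^{q-1}$ is congruent to a nonzero multiple of $x^d$. This gives the set $I$.
\end{proof}

We record two facts about the nodal type.
\begin{enumerate}
\item[(N1)] For $i,j\ge0$, the field $u^jA_i$ is a nonzero multiple of $A_{i+mj}$ modulo $\TT_a(X_0)$, and $u^jx^iX_0$ is a nonzero multiple of $x^{i+mj}X_0$ modulo $\TT_o(X_0)$. This follows from \eqref{D} and $ab>0$.
\item[(N2)] We have $u^q\dx\notin\TT_a(X_0)$. Indeed, $D_1(u^q)=0$, and the entries \eqref{diag} for $\epsilon=1$ and $j=q$ are $bi(q-1)$. So zero is a simple eigenvalue, and $x^eu^q\notin\im D_1$.
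\end{enumerate}

Transformations whose generators have positive grade change neither $\ini\TT_*(X)$ nor $\dim\Sigma_*(X)$. For amplitude equivalence they bring $X$ to the form
\begin{equation}\label{firstNF}
X_0+\sum_{k\in K,\ k>e}c_kC_k .
\end{equation}
Let $e+\ell$ be the least $k$ with $c_k\ne0$, and let $\tau$ be the least such $k$ in $\NN$. An empty minimum is $\infty$. In the resonant type, this $\ell$ agrees with \eqref{ell}: take $f=H$ in \eqref{firstNF} and use Lemma \ref{Div}(iii). Neither $\ell$ nor $\tau$ changes if the $C_k$ are replaced by other homogeneous fields spanning the same quotients. Indeed, below grade $\tau$ such a replacement only uses generators whose grades are divisible by $m$.

For orbital equivalence with $a=b$ we need one more index. Here $q=m$ and $d=me$. For $c,c'\in\R$, put
\begin{equation}\label{model}
X_1=u\dx+(1+cu^e)x^eL,\qquad X_\circ=\frac{X_1}{1+c'X_1(\log u)} .
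\end{equation}
The leading effects of varying $c'$ and $c$ are $-bx^eX_0$ and $u^eX_0-u^m\dx$. By (N2), these can replace $x^eX_0$ and $A_{e+d}$ in $\BB_o$. Normalizing grade by grade, we conjugate $X$ either to some $X_\circ$, and then put $\tau'=\infty$, or to
\begin{equation}\label{secondNF}
X_\circ+c_1A_{\tau'}+c_2x^{\tau'-e}X_0+\cdots,\qquad (c_1,c_2)\ne(0,0),\quad\tau'>e .
\end{equation}
Here $c_1=0$ unless $\tau'\in\NN$, and $c_2=0$ unless $\tau'-e\in\NN$. Let $C'_{\tau'+d}$ denote $A_{\tau'+d}$ if $c_1\ne0$, and $x^{\tau'-e+d}X_0$ if $c_1=0$.

\begin{thm}\label{List}
A basis of a complement to $\ini\TT_*(X)$ is obtained from $\BB_*$ by deleting the terms in the following table. Terms with an infinite index are ignored. Moreover, $\Sigma_*(X)=0$ if and only if no index in the relevant entry is infinite.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
type & deleted from $\BB_a$ & deleted from $\BB_o$\\ \hline
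generic & $C_{e+\ell}$ & none\\ \hline
nodal, $a\ne b$ & $C_{e+\ell}$, $C_{\tau+d}$ & none\\ \hline
nodal, $a=b$ & $C_{e+\ell}$, $C_{\tau+d}$ & $C'_{\tau'+d}$\\ \hline
resonant & $C_{e+\ell+jd}$ for $j\ge0$, $jd\ne\ell$, & $x^{\sigma-e+jd}X_0$ for $j\ge1$, if $\sigma<2e+2\ell$;\\
 & and $C_{\tau+\ell}$ if $d\mid\ell$ & $C_{\sigma+jd}$ for $j\ge1$, otherwise
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
We apply Lemma \ref{Filt} with nothing set aside. An obstruction of grade $k>e$ outside $\TT_a(X_0)$ allows us to delete $C_k$. An obstruction in $\OO X_0$ but outside $\TT_o(X_0)$ allows us to delete $x^{k-e}X_0$. The lifts below are exact symmetries precisely when the corresponding index is infinite. In each entry, the obstructions have distinct grades.

{\it The generic and nodal types, amplitude equivalence.} For \eqref{firstNF} we have $[X,E]+eX=-\ell c_{e+\ell}C_{e+\ell}+\cdots$. In the nodal type we must also lift $u^{q-1}L$. By (N2) we may assume that $X=X_\circ+c_\tau A_\tau+\cdots$, where now $X_\circ=X_0+cu^q\dx$. The field $Y=u^{q-1}L/(1+cu^{q-1})$ satisfies $X_\circ\wedge Y=bu^q$. Since $X_\circ(u^q)=u^q\dv X_\circ$ and $X_\circ$ has coprime components, \eqref{wedge} gives $[X_\circ,Y]=\kappa X_\circ$. By \eqref{nodal},
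\[
[X,Y]-\kappa X=-c_\tau\big(a(\tau+1)-b\big)u^{q-1}A_\tau+\cdots .
\]
The coefficient is nonzero because $a=qb/m$ and $\tau\ge m$. Now use (N1).

{\it The resonant type.} Theorem \ref{Rem} gives everything except the amplitude lift of $H^{\ell/d}E$ when $d\mid\ell$. By Lemma \ref{Div}, the fields $x^kH^jE$ with $k\in\NN\cup\{e\}$ lie outside $\TT_a(X_0)$. So we may assume that
\[
X=X_\circ+cx^\tau E+\cdots,\qquad X_\circ=X_0+x^e\Phi E,
\]
where $\Phi\in\R[[H]]$ has order $\ell$, $c\neq0$ and $\tau>e+\ell$. Then $[X_\circ,\Phi E]=-e\Phi X_\circ$, and
\[
[X,\Phi E]+e\Phi X=c(e+\ell-\tau)x^\tau(\ini\Phi)E+\cdots .
\]
This obstruction has grade $\tau+\ell\in\NN$ and lies outside $\TT_a(X_0)$.

{\it The generic and nodal types, orbital equivalence.} If $a\ne b$, then $\Sigma_o(X_0)=0$ by the proof of Lemma \ref{First}. If $a=b$, we must lift $u^eL$. Put $Y_1=(1+cu^e)u^eL$. In the coordinates $\eta=x/u$ and $u$, we have $Y_1=a(1+cu^e)u^m\du$ and $X_1=\partial_\eta+\eta^eY_1$, so these fields commute. It follows that $X_\circ$ in \eqref{model} commutes with $Y=Y_1-c'Y_1(\log u)X_\circ$. For \eqref{secondNF} we obtain
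\[
[X,Y]=-au^e\big(\tau'c_1A_{\tau'}+(\tau'-e)c_2x^{\tau'-e}X_0\big)+\cdots,
\]
and (N1) completes the proof.
\end{proof}

\section{Universal unfoldings}\label{secUnf}

In this section $X$ is the amplitude field of an arbitrary Hopf-zero singularity. Let $(\WW,v_0)=(\VV,w)$ for orbital equivalence, and $(\WW,v_0)=(\LL,X)$ for amplitude equivalence. In the second case, $\pi$ and the hat denote the identity.

A pair $\xi=(S,\kappa)$, formed by a field in $\WW$ and a function, acts by $\xi\cdot v=[v,S]-\kappa v$. By Lemma \ref{Red}, the fields $\xi\cdot v_0$ form the space $\TT=\pi^{-1}\TT_*(X)$. The equivalences are the operators $\exp\xi(\mu)$ with $\xi(0)=0$. Write $O(k)$ for terms of degree at least $k$ in $\mu$. If $\xi=\xi_k+O(k+1)$ with $\xi_k$ of degree $k\geq1$, then
\begin{equation}\label{exp}
\exp(\xi)v=v+\xi_k\cdot v_0+O(k+1).
\end{equation}

\begin{lem}\label{Vers}
Let $V(\nu)$ be an unfolding, $V_i=\partial_{\nu_i}V(0)$ and $n\le\infty$. Then $V$ is versal modulo $\WW_{\ge n}$ if and only if the $\pi V_i$ span $\LL/(\TT_*(X)+\LL_{\ge n})$. Here $\WW_{\ge\infty}=0$.
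\end{lem}

\begin{proof}
For necessity, apply versality to $v_0+\mu Z$ and compare the terms linear in $\mu$. For sufficiency, suppose that $v=V(\nu(\mu))+Z+O(k+1)$ modulo $\WW_{\ge n}$, where $Z$ has degree $k\ge1$ in $\mu$. Write $Z=\xi_k\cdot v_0+\sum c_iV_i$ modulo $\WW_{\ge n}$, with $\xi_k$ and the $c_i$ of degree $k$. Replace $v$ by $\exp(-\xi_k)v$ and $\nu_i$ by $\nu_i+c_i$. By \eqref{exp}, this raises $k$ by one. The procedure converges formally in $\mu$.
\end{proof}

\begin{lem}\label{Lift}
Suppose that a universal unfolding exists, and let $X_\eps\in\LL[[\eps]]$ be a perturbation of $X$. Then every solution of $[X,Y]=\kappa X$ extends to a solution of $[X_\eps,Y_\eps]=\kappa_\eps X_\eps$. For orbital equivalence, both $\kappa$ and $\kappa_\eps$ are taken to be zero.
\end{lem}

\begin{proof}
Let $v=\Theta+\widehat X_\eps$ for orbital equivalence, and $v=X_\eps$ otherwise. We claim that $\xi(\eps)\cdot v=\eps^kZ+O(k+1)$, with $k\ge1$, implies $Z\in\TT$.

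Let $V$ be universal. Conjugating by an equivalence does not change $Z$, so we may assume that $v=V(\nu(\eps))$. Then
\[
\exp(\eps\xi)v=V(\nu(\eps))+\eps^{k+1}Z+O(k+2).
\]
Start the procedure of Lemma \ref{Vers} at degree $k+1$. It shows that $v$ is equivalent to $V(\nu(\eps)+\eps^{k+1}c+O(k+2))$, where $Z-\sum c_iV_i\in\TT$. Uniqueness gives $c=0$, which proves the claim.

Now suppose that $[X_\eps,Y_\eps]-\kappa_\eps X_\eps=\eps^kZ+O(k+1)$. The claim, applied to $\xi=(\widehat Y_\eps,\kappa_\eps)$, gives $Z\in\TT_*(X)$. So we can remove $Z$ by a correction of degree $k$ in $\eps$, and continue by induction.
\end{proof}

\begin{lem}\label{Break}
Every $X\ne0$ has a perturbation $X_\eps$ whose symmetries in $\LL[[\eps]]$ all lie in $\OO[[\eps]]X_\eps$, and whose centralizer is $\R[[\eps]]X_\eps$.
\end{lem}

\begin{proof}
Let $X_\eps=X+\eps W$, where $W=(u+x^2+\lambda x^3)\dx+\sqrt2\,xu\du$. At most two values of $\lambda\in\R$ will be excluded.

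First, $X\wedge W$ vanishes for at most one $\lambda$, which we exclude. A common prime factor of the components of $X_\eps$ divides $X_\eps\wedge W=X\wedge W\in\OO$. Primes of $\OO$ remain prime in $\OO[[\eps]]$, so we may take this factor in $\OO$. It then divides both components of $W$, which is impossible. Thus $X_\eps$ has coprime components.

Next, regard $X_\eps$ as a vector field over the field $\R((\eps))$, with the standard weights. After rescaling $u$, its leading part $X_{\eps,0}$ is \eqref{X0} with $m=2$ and
\[
\frac ba=\frac{2b_{10}+\sqrt2\,\eps}{a_{20}+\eps}\notin\mathbb Q .
\]
The proof of Lemma \ref{First} for the generic type works over any field of characteristic zero. So $X_{\eps,0}$ has no nonconstant first integral, $\Sigma_a(X_{\eps,0})$ is spanned by $E$, and $x^3\dx\notin\TT_a(X_{\eps,0})$. If $X_\eps$ had a nontrivial symmetry, we could arrange that it begins with $E$. The terms of grade two in the symmetry equation would then put the grade two part of $X_\eps$ in $\TT_a(X_{\eps,0})$. This happens for at most one $\lambda$, which we also exclude.

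Every symmetry in $\LL[[\eps]]$ is therefore parallel to $X_\eps$. By coprimality it equals $\gamma X_\eps$ with $\gamma\in\OO[[\eps]]$. If it commutes with $X_\eps$, then $\gamma$ is a first integral, so $\gamma\in\R[[\eps]]$.
\end{proof}

\begin{thm}[Universal unfolding of every order]\label{Main}
Consider a Hopf-zero singularity \eqref{PD} and either of the two equivalences.
\begin{itemize}
\item[I.] A universal unfolding exists if and only if $\Sigma_*(X)=0$.
\item[II.] Let $(W_i)$ be a homogeneous basis of a complement to $\ini\TT_*(X)$, a space described by Theorem \ref{Rem} when $X_0$ is admissible. Then
\begin{equation}\label{V}
V(\nu)=v_0+\sum_i\nu_i\widehat W_i
\end{equation}
is versal, and it is universal if $\Sigma_*(X)=0$. For every $n$, the $W_i$ of grade less than $n$ give an unfolding that is versal modulo $\WW_{\ge n}$ and has the least possible number of parameters.
\item[III.] Let $a_{01}\neq0$. The $W_i$ may be taken from Theorem \ref{List}, or to be all the $A_k$ and $B_k$ when $X=u\dx$. For every $n$, those of grade less than $n$ give a minimal $n$-versal unfolding.
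\item[IV.] Let $X_0$ be admissible and integrable. For orbital equivalence, \eqref{V} is universal if and only if $X$ has no nonconstant formal first integral. The number of its terms $W_i$ of grade $k$ is the coefficient of $t^k$ in
\[
\frac{(1-t^e)(1+t^{-\alpha})}{(1-t^\alpha)(1-t^\beta)}+\frac{t^{2e}-t^{\sigma+d}}{1-t^d},\qquad\hbox{where }t^\infty=0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
We begin with II. Since $\TT_*(X)$ is closed, $\LL=\TT_*(X)\oplus\Span\{W_i\}$. Moreover, the $W_i$ of grade less than $n$ are a basis of $\LL/(\TT_*(X)+\LL_{\ge n})$. Lemma \ref{Vers} gives the claims on versality and on the number of parameters.

Let $\Sigma_*(X)=0$ and $\exp(\xi)V(\nu(\mu))=V(\nu'(\mu))$. Suppose that $\xi$ and $\nu'-\nu$ are $O(k)$, which is true for $k=1$. In degree $k$, \eqref{exp} gives
\[
\xi_k\cdot v_0=\sum_i(\nu'_i-\nu_i)_k\widehat W_i .
\]
Both sides vanish, because the above sum of spaces is direct. Since $\Sigma_*(X)=0$, Lemma \ref{Red} shows that $\xi_k=(\gamma v_0+c\Theta,v_0(\gamma))$. Here $\gamma$ and $c$ have degree $k$ in $\mu$, the coefficient $c$ depends only on $\mu$, and $c=0$ for amplitude equivalence. With $V=V(\nu(\mu))$, put $\eta=(\gamma V+c\Theta,V(\gamma))$. Then $\eta\cdot V=0$, since $V$ is rotation invariant. So we may replace $\exp(\xi)$ by $\exp(\xi)\exp(-\eta)$, whose generator is $O(k+1)$. By induction, $\nu'=\nu$.

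This also proves the ``if'' part of I. Conversely, let a universal unfolding exist. If $X\ne0$, Lemma \ref{Lift} extends every representative of an element of $\Sigma_*(X)$ to the perturbation of Lemma \ref{Break}. Setting $\eps=0$ shows that the element is zero. The case $X=0$ cannot occur, since Lemma \ref{Lift} with $X_\eps=\eps W$ would make every field a symmetry of every $W$.

For III, the case $X=u\dx$ follows from \eqref{nil} and II with the standard weights. Otherwise, $\ad(u\dx)$ raises the degree in $u$ of the components by one and maps onto $u\LL$, while $\ad(x^eL)$ preserves that degree. Hence $A_k$ and $B_k$ span $\LL_k$ modulo $[X_0,\LL]$. These two fields also have grade $k$ for the standard weights, and the standard grade of a monomial field never exceeds its $(1,m)$-grade. Therefore $\TT_*(X)+\LL_{\ge n}$ is the same space for both gradings. Now apply Lemma \ref{Vers} with the standard weights.

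For IV, a nonconstant first integral $g$ gives the nonzero element $gX$ of $\Sigma_o(X)$. If there is none, then $\ell<\infty$, and $\Sigma_o(X)=0$ by Theorem \ref{Rem}. The Hilbert series of $\LL$ is $\Pi=(1+t^{-\alpha})/((1-t^\alpha)(1-t^\beta))$. By Lemma \ref{Div}(ii), that of $\TT_o(X_0)$ is $t^e(\Pi-t^e/(1-t^d))$. The $U_j$ contribute $t^{\sigma+d}/(1-t^d)$, and the formula follows.
\end{proof}

\begin{cor}\label{CorGS}
Suppose that $X$ reduces to \eqref{GSform} with $r<s<\infty$, and put $d=2r+2$.
\begin{enumerate}
\item[(a)] For amplitude equivalence, \eqref{IntroUnf} is universal if $d\nmid s-r$. If $d\mid s-r$, let $\tau$ be the least $k\not\equiv r\pmod d$ with $\beta_k\ne0$. Add $2s-r$ to $\mathcal K$ and remove $\tau+s-r$. The resulting unfolding is versal. It is universal if $\tau<\infty$, and no universal unfolding exists if $\tau=\infty$.
\item[(b)] For orbital equivalence, a universal unfolding always exists. If $d\nmid s$, its terms may be taken to be
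\begin{gather*}
F^k_k\quad(-1\le k\le r-2),\qquad E^k_k\quad(k\ge0,\ d\nmid k+1),\\
x^iX_0\quad(i\ge1,\ d\nmid i,\ d\nmid i+1,\ i\ne s+d,s+2d,\dots).
\end{gather*}
\end{enumerate}
In each case, the terms of grade less than $n$ give a minimal $n$-versal unfolding.
\end{cor}

\begin{proof}
Here $m=r+1$, $b=-ma$ and $K=\{k\ge r-1:d\nmid k+1\}$. For $k\ge r-1$,
\[
X_0\wedge E^k_k=\frac{D_1(x^{k+1})}{k+1}+\frac{ma(k+2)}{k+1}\,x^{k+m},
\]
so $E^k_k$ may replace $C_k$. In particular, $\ell=s-r$. We also have $F^{-1}_{-1}=A_{-1}$, and $F^k_k,E^k_k$ span the same plane as $A_k,B_k$ for $k\ge0$. Apply Theorems \ref{List} and \ref{Main}.
\end{proof}

\begin{rem}
For $n=s+1$, part (a) gives exactly the $N$ amplitude parameters of \cite[Theorem 4.1]{GS}. The $r$ phase parameters are not needed once the rotating frame is allowed. If $d\mid s-r$, the family in part I of that theorem has one amplitude parameter too few in the grades up to $2s-r$, so it is not versal. Without the rotating frame, part (b) applies. For $(r,s)=(1,2)$, for instance, a $3$-versal unfolding then needs five parameters, whereas $N+r=4$.
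\end{rem}

\section{Bifurcation control with smooth parameters}\label{secBC}

At a finite order, the parameter map is as regular as the given family. We state this for orbital equivalence.

\begin{prop}
Let $V(\nu)=w+\sum_{i=1}^{k}\nu_i\widehat W_i$ be a minimal $n$-versal unfolding. Let $v(\mu)$ be a $C^\infty$ or analytic family on $\R^3$ with $j^{n+1}v(0)=j^{n+1}w$. Then there are a map $\nu(\mu)$, polynomial changes of variables $\phi_\mu$ and polynomial time factors $T_\mu$, all with the same regularity in $\mu$, such that
\[
j^n\big(T_\mu\,\phi_\mu^*v(\mu)\big)=j^nV(\nu(\mu))\qquad\hbox{for all small }\mu .
\]
The columns of $D\nu(0)$ are the coordinates of the fields $\pi(\partial_{\mu_j}v(0))$ in the basis $(W_i)$ of $\LL/(\TT_o(X)+\LL_{\ge n})$, where the weights are standard.
\end{prop}

\begin{proof}
For polynomials $S$ and $\kappa$ of degree at most $n$, consider the map
\[
(S,\kappa,\nu,\mu)\mapsto j^n\big((1+\kappa)({\rm id}+S)^*v(\mu)-V(\nu)\big).
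\]
It vanishes at the origin, where its derivative in $(S,\kappa,\nu)$ is $j^n([S,w]+\kappa w-\sum\nu_i\widehat W_i)$. This derivative is onto by Lemmas \ref{Red} and \ref{Vers}, so the implicit function theorem applies. Differentiating in $\mu$ and applying $\pi$ gives the last claim.
\end{proof}

The rank test of \cite[Section 6]{GS} is thus available at every order and for all $r$ and $s$. If $D\nu(0)$ has rank $k$, then the control parameters belonging to any $k$ independent columns can serve as the unfolding parameters. No family with fewer than $k$ parameters is $n$-versal.

\section{Two examples}\label{secEx}

\subsection{A singularity with $r=1$ and $s=5$}

Take the standard weights, and let
\[
X_0=(u+x^2)\dx-2xu\du,\qquad H=u(u+2x^2),\qquad X=X_0+xHE .
\]
Then $X(H)=4xH^2\not\equiv0$, so $d=\ell=4$ and $s=5$. A direct computation gives $[X,HE]=-HX$. Hence this polynomial singularity, which lies in the range of \cite{GS}, has no universal unfolding for amplitude equivalence. By Corollary \ref{CorGS}(b), it has one for orbital equivalence.

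\subsection{A singularity with $a_{01}=0$}

Consider
\[
\dot x=x^2+x^3+3\rho^4,\qquad \dot\rho=-x\rho+\tfrac12x^2\rho,\qquad\dot\theta=1 .
\]
For the weights $(1,1)$ we have $X=X_0+x^2E$, where $X_0=(x^2+3u^2)\dx-2xu\du$ has the first integral $H=u(x^2+u^2)$. Thus $e=1$ and $d=3$.

The space $\OO/X_0(\OO)$ has the Hilbert series $(1+2t+t^2)/(1-t^3)$. Since $X_0(x)=x^2+3u^2$ and $X_0(u)=-2xu$, Lemma \ref{Div}(i) shows that the products of $1,x,u,x^2$ with the powers of $H$ are a basis. By Lemma \ref{Div} and a dimension count, these products times $E$, together with $\dx$ and $u\dx$, are a basis of a complement to $\TT_a(X_0)$.

Here $\psi=3x^2H$, $\ell=1$ and $\sigma=3$. By Theorem \ref{Rem}, the further removable terms for amplitude equivalence are the $x^2H^jE$, $j\ge0$. So a universal unfolding for amplitude equivalence is
\[
X+(\nu_1+\nu_2u)\dx+\big(\Phi_0(H)+x\Phi_1(H)+u\Phi_2(H)\big)E,
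\]
where the Taylor coefficients of the $\Phi_i$ are parameters. For orbital equivalence, the further removable terms are the $x^2H^jX_0$, $j\ge1$. A universal unfolding is then obtained by adding
\[
x^2\Phi_3(H)E+\big(\nu_3x^2+x\Phi_4(H)+u\Phi_5(H)\big)X_0
\]
to the above family and keeping $\dot\theta=1$.

\end{document}
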